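\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\lct}{\operatorname{lct}}

\begin{document}

\title{Multiplicities of bifurcation sets of arbitrary isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f:(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point of Milnor number $\mu$, and let $\{f_\lambda\}$ be a versal deformation of $f$. By critical points of $f_\lambda$ we mean those which tend to $0$ together with $\lambda$.

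\begin{definition}\rm
The {\em caustic} consists of those $\lambda$ for which some critical point of $f_\lambda$ is degenerate. The parameters for which two distinct critical points share a critical value form a set whose closure is the {\em Maxwell set}.
\end{definition}

\begin{definition}[see \cite{V2}]\rm
The {\em mixed} and the {\em pure Stokes' sets} are defined in the same way by the relations $2u_1=u_2+u_3$ and $u_1+u_2=u_3+u_4$, respectively, between distinct critical values.
\end{definition}

The multiplicities of these four hypersurfaces at $\lambda=0$ depend only on $f$. We denote them by $C(f)$, $M(f)$, $S_{\rm mix}(f)$ and $S_{\rm pure}(f)$. For the Pham singularities
\begin{equation}\label{pham}
z_1^{a_1+1}+\dots+z_n^{a_n+1},\qquad a_1\ge\dots\ge a_n,
\end{equation}
Vassiliev \cite{V1,V2} proved that
\begin{equation}\label{vas}
C(f)=\mu\sum_{i=1}^n\frac{a_i-1}{a_i},\qquad 3C(f)+2M(f)=L(a_1,\dots,a_n),
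\end{equation}
where
$$L(a_1,\dots,a_n)=\sum_{i=1}^n(a_1\cdots a_{i-1})(a_i^2-1)(a_{i+1}\cdots a_n)^2 .$$
He also found $S_{\rm mix}$ for all functions (\ref{pham}), and $S_{\rm pure}$ when $n=1$, or $n=2$ and $a_1,a_2$ are odd. Two problems are posed in \cite{V2}: to decide whether $C(f)\le n\mu$ for every $f$, and to calculate the multiplicities for generic functions with a given Newton diagram.

We express $C(f)$ and $M(f)$ for every isolated singularity through the Milnor numbers of its polar curve and Cerf diagram. We then prove that both formulas (\ref{vas}) hold for every $f$ as sharp upper bounds, if the $a_i$ are understood as ratios of Teissier's sectional Milnor numbers. This answers the first question affirmatively. We solve the second problem for the caustic and the Maxwell set, in all dimensions and for all diagrams. For the Stokes' sets we obtain formulas valid for every $f$, which give $S_{\rm pure}$ for all Pham singularities; we do not obtain closed expressions for these two sets in terms of Newton diagrams.

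The products of critical values used below, and the idea of comparing a generic perturbation with its linear part, come from \cite{V2}. Theorem \ref{exact} is akin to the count of cusps and double folds in \cite{GM}. The tropical description of critical points in \S\ref{snewton} follows ideas of \cite{DFS}; see also \cite{E2,HR,JR}. Caustics and Maxwell strata in spaces of Laurent polynomials were studied in \cite{E1}, and the Newton polytope of the Morse discriminant in one variable was found in \cite{Vo,EV}; our lattice indices play the role of the greatest common divisors there. The Jacobian polygon of a Newton nondegenerate singularity is calculated in \cite{S}. It determines the orders of the critical values of a generic linear perturbation, whereas we need the orders of their differences.

\section{Statements of main theorems}

\subsection{Maxwell set and caustic}

Let $\mu^{(k)}$ be the Milnor number of the restriction of $f$ to a generic $k$-dimensional subspace, with $\mu^{(0)}=1$, and put $\mu'=\mu^{(n-1)}$. Let $\ell$ be a generic linear function. The {\em polar curve} $\Gamma$ is given by $df\wedge d\ell=0$, and the {\em Cerf diagram} $\Sigma\subset\C^2$ is its image under $(\ell,f)$.

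\begin{theorem}\label{exact}
For any isolated singularity,
$$C(f)=\mu-1+\mu(\Gamma),\qquad 3C(f)+2M(f)=\mu^2-1-\mu'(\mu'-1)+\mu(\Sigma).$$
\end{theorem}

For arbitrary $f$ define the rational numbers
$$a_i=\mu^{(n-i+1)}/\mu^{(n-i)},\qquad i=1,\dots,n.$$
For the function (\ref{pham}) these are the original numbers $a_i$. Let $\lct(J)$ be the log canonical threshold of the Jacobian ideal $J$ of $f$.

\begin{theorem}\label{bound}
For any isolated singularity,
\begin{equation}\label{bC}
C(f)\le\mu\,(n-\lct(J))\le\mu\sum_{i=1}^n\frac{a_i-1}{a_i}<n\mu,
\end{equation}
\begin{equation}\label{bM}
3C(f)+2M(f)\le L(a_1,\dots,a_n).
\end{equation}
\end{theorem}

By (\ref{vas}), all the non-strict inequalities here are equalities for every Pham singularity.

\subsection{Newton diagrams}\label{stnewton}

Let $A\subset\Z_{\ge0}^n$ be a finite set of exponents of degree $\ge2$ such that the generic polynomial $f=\sum_{\alpha\in A}c_\alpha z^\alpha$ has an isolated singularity at $0$. By finite determinacy this covers generic functions with a given Newton polyhedron, convenient or not: take for $A$ all its lattice points up to a large degree.

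Let $B=A\cup\{{\bf e}_1,\dots,{\bf e}_n\}$, where ${\bf e}_i$ are the unit vectors. Order the group $\R\oplus\R\delta$ lexicographically, so that $\delta$ is a positive infinitesimal, and denote the first component of its element $x$ by $\bar x$. Choose real numbers $\kappa_\alpha$, $\alpha\in B$, linearly independent over $\Q$, and put
$$h(\alpha)=\kappa_\alpha\delta\ \ (\alpha\in A),\qquad h({\bf e}_i)=1+\kappa_{{\bf e}_i}\delta .$$
A vector $w\in(\R\oplus\R\delta)^n$ assigns to each $\alpha\in B$ the {\em weight} $\omega_w(\alpha)=h(\alpha)+\langle w,\alpha\rangle$.

\begin{definition}\rm
The vector $w$ is {\em critical} if for every nonzero linear function $\theta:\Q^n\to\Q$ the minimum of $\omega_w$ on $\{\alpha\in B:\theta(\alpha)\ne0\}$ is attained at least twice. Let $\mathcal W$ be the set of critical vectors with all $\bar w_i>0$.
\end{definition}

We attach the following data to $w,w'\in\mathcal W$.
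\begin{itemize}
\item $P_w(t)$ is the lattice generated by the points of $B$ of weight $\le t$, and $Q_w(t)$ is generated by the differences $\alpha-\beta$ with $\omega_w(\alpha)=\omega_w(\beta)\le t$.
\item $N_w(t)$ is the index of $Q_w(t)$ in $P_w(t)$, and $N_w=N_w(\infty)$.
\item $b(w)$ is the least total weight of $n$ linearly independent points of $B$.
\item $\tau(w,w')$ is the least value of $\min(\omega_w(\alpha),\omega_{w'}(\alpha))$ over all $\alpha$ with $\omega_w(\alpha)\ne\omega_{w'}(\alpha)$, and $\tau(w,w)=\infty$.
\end{itemize}

\begin{theorem}\label{newton}
The set $\mathcal W$ and the indices $N_w(t)$ are finite. For generic coefficients $c_\alpha$ we have $\mu=\sum_{w\in\mathcal W}N_w$ and
$$C(f)=\sum_{w\in\mathcal W}N_w\Big(\bar b(w)-2\sum_{i=1}^n\bar w_i\Big),$$
$$3C(f)+2M(f)=\sum_{w,w'\in\mathcal W}\int_0^{\bar\tau(w,w')}\Big(\frac{N_wN_{w'}}{N_w(t)}-[w=w']N_w\Big)dt .$$
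Here $t$ is real, and $[w=w']$ is $1$ if $w=w'$ and $0$ otherwise.
\end{theorem}

\begin{remark}\rm
For (\ref{pham}) the set $\mathcal W$ has one element, with $\bar w_i=1/a_i$. Away from its jumps, $N_w(t)$ is the product of those $a_i$ for which $1+1/a_i<t$. This gives (\ref{vas}).
\end{remark}

\begin{remark}\rm
The number $M(f)$ alone can exceed its Pham value. The function $x^7+x^2y^2+y^7$ is generic for its support, since its coefficients can be rescaled. The vectors $\bar w$ are $(\frac13,\frac13)$, $(\frac16,\frac23)$, $(\frac23,\frac16)$, with $N_w=3,6,6$. Theorem \ref{newton} gives $C=18$ and $3C+2M=6\cdot\frac43+204\cdot\frac76=246$, so $M=96$. The function $x^6+y^4$ has the same numbers $\mu=15$, $\mu'=3$, and for it $C=22$, $M=95$.
\end{remark}

\subsection{Stokes' sets}

Let $u_1,\dots,u_\mu$ be the critical values of $f-\varepsilon\ell$ for generic linear $\ell$. They are Puiseux series in $\varepsilon$. Denote the order in $\varepsilon$ by $v$, with $v(0)=\infty$, and put
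$$\sigma_{ijkl}=\min\{v(u_i+u_j-u_k-u_l),\ v(u_i-u_k)+v(u_i-u_l)-1\}.$$

\begin{theorem}\label{stokes}
For any isolated singularity,
$$S_{\rm mix}(f)=\frac12\sum\sigma_{iikl},\qquad S_{\rm pure}(f)=\frac18\sum\sigma_{ijkl},$$
the sums being over ordered triples and quadruples of distinct indices.
\end{theorem}

\subsection{Corollary for Pham singularities}

For $x\in\C^n$ put $d(x)=\min\{1/a_k:x_k\ne0\}$, with $d(0)=\infty$.

\begin{corollary}\label{cor}
For any function $(\ref{pham})$,
$$S_{\rm pure}=\frac18\sum\big(1+\min\{d(\zeta+\zeta'-\eta-\eta'),\ d(\zeta-\eta)+d(\zeta-\eta')\}\big),$$
the sum being over ordered quadruples of distinct points of the set $\{x:x_1^{a_1}=\dots=x_n^{a_n}=1\}$. If all $a_i$ are equal to $a$, then
$$S_{\rm pure}=\frac{(a+1)\mu(\mu-1)(\mu-2)(\mu-3)+E^n-2\mu^2+\mu}{8a},$$
where $E=2a^2-a$ for odd $a$, and $E=3a^2-3a$ for even $a$.
\end{corollary}

\section{Proof of Theorem \ref{exact}}\label{sexact}

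We use the deformation $f-\varphi$, where $\varphi=\sum\lambda_\alpha z^\alpha$ contains all monomials of degrees from $1$ to $\mu+1$. It becomes versal after adding a constant term, on which none of our sets depends. Write $\varphi=\ell+\psi$, where $\ell=\sum\xi_kz_k$ is the linear part.

Let $W_i$ and $U_i$ be the critical points and values, and let $\Hess$ denote the Hessian determinant. The products
$$\mathcal H=\prod_i\Hess(f-\varphi)(W_i),\qquad D=\prod_{i\ne j}(U_i-U_j)$$
are holomorphic in $\lambda$. At a generic point of the caustic there is one degenerate critical point, of type $A_2$. The normal form $x^3-tx$ shows that $\mathcal H$ vanishes there to order $1$, and $D$ to order $3$. On the Maxwell set $D$ vanishes to order $2$; see \cite[\S3]{V2}. So the orders of $\mathcal H$ and $D$ at $\lambda=0$ are $C(f)$ and $3C(f)+2M(f)$.

\subsection{Regular equations}

We regard the $\lambda_\alpha$, including the $\xi_k$, as indeterminates. Let $\kk$ be an algebraic closure of $\C(\lambda)$, let $K=\bigcup_m\kk((\varepsilon^{1/m}))$, and put $\mm=\{a\in K:v(a)>0\}$. The order of a vector or matrix is the least order of its entries.

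From now on $W_i\in\mm^n$ and $U_i$ are the $\mu$ critical points and values of $f-\varepsilon\varphi$, while $Z_i$ and $u_i$ are those of $f-\varepsilon\ell$. The order at $0$ of a holomorphic function $\Phi(\lambda)$ is $v(\Phi(\varepsilon\lambda))$. Its leading coefficient is a polynomial in the parameters, so such orders are the same for indeterminate and for generic complex parameters.

A derivation $\partial$ of $K$ over $\C$ is {\em bounded} if $v(\partial a)\ge v(a)$ for all $a$. For example, $\partial/\partial\lambda_\alpha$ extends to $\kk$, and acts on $K$ coefficientwise as a bounded derivation.

\begin{definition}\rm
Let $G=(G_1,\dots,G_n)$ be power series in $z$ with coefficients in $\kk[[\varepsilon^{1/m}]]$, such that $G^0=G|_{\varepsilon=0}$ is a finite holomorphic map germ $(\C^n,0)\to(\C^n,0)$. Let $p\in\mm^n$. The equation $G(z)=p$ is {\em regular} if there are bounded derivations $\partial_1,\dots,\partial_n$ which annihilate $\varepsilon$ and the coefficients of $G$, and satisfy $\partial_kp=\varepsilon{\bf e}_k$.
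\end{definition}

Such an equation has $\deg G^0$ solutions in $\mm^n$, counted with multiplicities. The equation $\nabla f=\varepsilon\xi$ for the points $Z_i$ is regular, with $\partial_k=\partial/\partial\xi_k$.

\begin{lemma}\label{branch}
The solutions $Z_j$ of a regular equation are simple. Let $g_j\in K[[s_1,\dots,s_n]]^n$ be defined by $g_j(0)=Z_j$ and $G(g_j(s))=p+\varepsilon s$. If $a(s)$ is a complex polynomial in the components of the $g_j$ and their derivatives, then all coefficients of $a$ have order $\ge v(a(0))$. In particular, $v(a(s))=v(a(0))$ for all $s\in\mm^n$.
\end{lemma}

{\it Proof.} We have $G'(Z_j)\,\partial_kZ_j=\varepsilon{\bf e}_k$, so $G'(Z_j)$ is invertible and $g_j$ exists. Let $\partial_k$ act on $K[[s]]$ coefficientwise. Both $\partial_kg_j$ and $\partial g_j/\partial s_k$ solve the equation $G'(g_j)x=\varepsilon{\bf e}_k$, hence they coincide. It follows that $\partial a/\partial s_k=\partial_ka$ for every $a$ as in the statement. So the Taylor coefficients of $a$ are $\partial^\beta a(0)/\beta!$, and boundedness gives the claim. All coefficients lie in one complete field $\kk((\varepsilon^{1/m}))$, so the substitution of $s\in\mm^n$ is legitimate. \hfill$\Box$

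\subsection{Reduction to the linear perturbation}

\begin{lemma}\label{values}
For any integers $m_1,\dots,m_\mu$,
$$v\Big(\sum m_iU_i\Big)=1+\min_\alpha v\Big(\sum m_iW_i^\alpha\Big),\qquad v\Big(\sum m_iu_i\Big)=1+v\Big(\sum m_iZ_i\Big),$$
where $\alpha$ runs over the exponents of $\varphi$.
\end{lemma}

{\it Proof.} Since $W_i$ is a critical point, $\partial U_i/\partial\lambda_\alpha=-\varepsilon W_i^\alpha$. This gives the inequality $\le$. Similarly, $\varepsilon\,dU_i/d\varepsilon=-\varepsilon\varphi(W_i)$. The operator $\varepsilon\,d/d\varepsilon$ preserves the orders of elements of $\mm$, which gives $\ge$. The second formula is proved in the same way. \hfill$\Box$

\begin{lemma}\label{compare}
Let $g_i$ be the series of Lemma \ref{branch} for $\nabla f=\varepsilon\xi$. The points $W_i$ can be numbered so that $W_i=g_i(s^i)$, where $s^i=\nabla\psi(W_i)$. Moreover,
$$v(W_i-W_j)=v(Z_i-Z_j),\qquad v(\Hess(f-\varepsilon\varphi)(W_i))=v(\Hess f(Z_i)).$$
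\end{lemma}

{\it Proof.} The coefficients of $g_i$ have order $\ge v(Z_i)>0$, and $\nabla\psi(0)=0$. Hence $s\mapsto\nabla\psi(g_i(s))$ is a contraction, and it has a fixed point $s^i\in\mm^n$. The point $W_i=g_i(s^i)$ is critical for $f-\varepsilon\varphi$. For $i\ne j$ write
$$W_i-W_j=(g_i-g_j)(s^i)+\big(g_j(s^i)-g_j(s^j)\big).$$
The first summand has order $v(Z_i-Z_j)$ by Lemma \ref{branch}. The second has order at least $v(Z_j)+v(s^i-s^j)\ge v(Z_j)+v(W_i-W_j)$. This proves the first equality. In particular the $W_i$ are distinct, so they are all the critical points.

Since $f''(g_i)g_i'=\varepsilon I$, the Hessian matrix at $W_i$ equals
$$f''-\varepsilon\psi''=\varepsilon\,g_i'(s^i)^{-1}\big(I-g_i'(s^i)\psi''\big).$$
The last factor is $I$ modulo $\mm$, and $v(\det g_i'(s^i))=v(\det g_i'(0))$ by Lemma \ref{branch}. The second equality follows. \hfill$\Box$\medskip

Applying Lemmas \ref{values} and \ref{compare} to $\mathcal H$ and $D$, we obtain
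\begin{equation}\label{redC}
C(f)=\sum_iv(\Hess f(Z_i)),
\end{equation}
\begin{equation}\label{redM}
3C(f)+2M(f)=\sum_{i\ne j}v(u_i-u_j)=\mu(\mu-1)+\sum_{i\ne j}v(Z_i-Z_j).
\end{equation}

\subsection{End of the proof}

We use the L\^e--Greuel formula (see \cite{Lo}): if $X=\{h_1=\dots=h_{n-1}=0\}$ is a reduced curve germ in $\C^n$ on which $h_n$ has degree $d$, then the intersection number of $X$ with the Jacobian of $(h_1,\dots,h_n)$ is $\mu(X)+d-1$. For a plane curve with Puiseux roots $y_1(x),\dots,y_d(x)$ it reads
\begin{equation}\label{plane}
\sum_{i\ne j}\operatorname{ord}_x(y_i-y_j)=\mu(X)+d-1 .
\end{equation}

Take generic complex $\xi$, and linear coordinates in which $\ell=z_n$. The curve $\Gamma$ is given by $\partial f/\partial z_k=0$, $k<n$. On it the function $\varepsilon=\partial f/\partial z_n$ has degree $\mu$, with fibre $\{Z_i\}$, and $\ell$ has degree $\mu'$. The curve is reduced because $\Hess f(Z_i)\ne0$. So (\ref{redC}) gives the formula for $C(f)$.

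Let $X$ be the image of $\Gamma$ under $(\varepsilon,\ell)$. Its Puiseux roots over the $\varepsilon$-axis are $\ell(Z_i)=-du_i/d\varepsilon$, and they are distinct. By (\ref{redM}) and (\ref{plane}),
$$3C(f)+2M(f)=\mu(\mu-1)+\mu(X)+\mu-1 .$$
On $\Gamma$ we have $df=\varepsilon\,d\ell$. Therefore the $\mu'$ roots of $X$ over the $\ell$-axis are the derivatives of the roots of $\Sigma$, and (\ref{plane}) gives $\mu(\Sigma)=\mu(X)+\mu'(\mu'-1)$. \hfill$\Box$

\section{Proof of Theorem \ref{bound}}

We need the following known facts. Consider ideals of finite colength in a ring of power series in $d$ variables over an infinite field.

\begin{enumerate}
\item[(a)] The mixed multiplicity $e(I_1,\dots,I_d)$ is the least colength of an ideal $(x_1,\dots,x_d)$ with $x_i\in I_i$. It is attained on generic linear combinations of generators \cite{T}, \cite[Ch.~17]{HS}.
\item[(b)] The numbers $E_k=e(I_1^{[k]},I_2^{[d-k]})$, where $[k]$ denotes $k$ repetitions, satisfy $E_k^2\le E_{k-1}E_{k+1}$ (Teissier, Rees and Sharp; see \cite[\S17.7]{HS}).
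\end{enumerate}
For a finite map germ $G^0:(\C^n,0)\to(\C^n,0)$, let $e_k$ be the mixed multiplicity of $k$ copies of the ideal of its components and $n-k$ copies of the maximal ideal.
\begin{enumerate}
\item[(c)] For $G^0=\nabla f$ we have $e_k=\mu^{(k)}$ \cite{T}.
\item[(d)] The log canonical threshold of the ideal of components of $G^0$ is at least $\sum_{k=1}^ne_{k-1}/e_k$ \cite{DP}.
\end{enumerate}

\subsection{The caustic}

By finite determinacy we may assume that $f$ is a polynomial. Take a log resolution of $J$ near $0$ and lift the arc $Z_i$ to it. Near the centre of the lifted arc there are \'etale coordinates $y_1,\dots,y_n$ in which $J$ is generated by $\prod y_k^{b_k}$ and $\det(\partial z/\partial y)$ is a unit times $\prod y_k^{c_k}$. Here $c_k+1\ge\lct(J)\,b_k$.

Evaluate the $y_k$ on the arc. Since $\nabla f(Z_i)=\varepsilon\xi$, we have $\sum b_kv(y_k)=1$ and $\det(\partial Z_i/\partial\xi)=\varepsilon^n/\Hess f(Z_i)$. By boundedness, $v(\det(\partial y/\partial\xi))\ge\sum v(y_k)$. The chain rule now gives
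$$n-v(\Hess f(Z_i))\ge\sum_k(c_k+1)v(y_k)\ge\lct(J).$$
Together with (\ref{redC}), (c) and (d), this proves (\ref{bC}).

\subsection{The Maxwell set}

\begin{proposition}\label{key}
Let $G=p$ be a regular equation such that the numbers $e_k$ of $G^0$ satisfy $e_k\ge2e_{k-1}$ for $k=1,\dots,n$. Then for each of its solutions $Z$,
$$\sum_{Z_j\ne Z}v(Z_j-Z)\le\sum_{k=1}^n\Big(e_{k-1}-\frac{e_{k-1}^2}{e_k}\Big).$$
\end{proposition}

Let us deduce (\ref{bM}). Adding the square of a new variable to $f$ preserves $C$ and $M$. By (a) and (c) it appends $1$ to the sequence $a_1,\dots,a_n$, so it also preserves $L$. By the splitting lemma we may thus assume that $f$ has zero $2$-jet, the Morse case being trivial. Then $e_1\ge2$, and (b) gives $e_k\ge2e_{k-1}$. By (\ref{redM}) and Proposition \ref{key},
$$3C(f)+2M(f)\le\mu(\mu-1)+\mu\sum_k\Big(e_{k-1}-\frac{e_{k-1}^2}{e_k}\Big)=\sum_k\frac{\mu}{e_k}(e_k^2-e_{k-1}^2).$$
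As $e_k=a_{n-k+1}\cdots a_n$, the last sum is $L(a_1,\dots,a_n)$.

\subsection{Proof of Proposition \ref{key}}

We use induction on $n$; for $n=0$ both sides vanish. Let $g$ be the series $g_j$ corresponding to $Z$. Put
$$r=\min_kv(\partial_kZ)=v(g'(0))>0,\qquad d_j=v(Z_j-Z).$$
Apply Lemma \ref{branch} to $g_j-g$ and to the first derivatives of $g$. It shows that
\begin{equation}\label{coef}
\mbox{all coefficients of }g_j(s)-Z\mbox{ have order }\ge\min(d_j,r).
\end{equation}

{\bf Step 1: a hyperplane section.} Make generic complex linear changes of coordinates in the source and the target, and change the $\partial_k$ accordingly. Then the last coordinate $x$ of $Z$ satisfies $v(\partial_nx)=r$. By (a), the restriction of $(G^0_1,\dots,G^0_{n-1})$ to $z_n=0$ is finite and has the numbers $e_0,\dots,e_{n-1}$. The equation
\begin{equation}\label{slice}
G_k(z_1,\dots,z_{n-1},x)=p_k,\qquad k<n,
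\end{equation}
is again regular: the derivations $\partial_k-(\partial_kx/\partial_nx)\partial_n$, $k<n$, are bounded, annihilate $x$, and act on $p_1,\dots,p_{n-1}$ as required. We regard its solutions $y$ as points of the hyperplane $z_n=x$; one of them is $Z$. By induction it suffices to prove that
\begin{equation}\label{step}
\sum_{Z_j\ne Z}d_j-\sum_{y\ne Z}v(y-Z)\le e_{n-1}-e_{n-1}^2/e_n .
\end{equation}

{\bf Step 2: the points very close to $Z$.} Let $d_j>r$, and let $x_j(\sigma)$ be the last coordinate of $g_j(\sigma{\bf e}_n)$. By (\ref{coef}), the coefficients of $\varepsilon^{-r}(x_j(\sigma)-x)$ have order $\ge0$. Its constant term has order $\ge d_j-r>0$. Its linear coefficient has order $0$, because $v(\partial_n(Z_j-Z))>r$. By Hensel's lemma it has a root $\sigma_j$ of order $\ge d_j-r$.

The point $y_j=g_j(\sigma_j{\bf e}_n)$ solves (\ref{slice}), and $v(y_j-Z)\ge d_j$ by (\ref{coef}). For $Z_j=Z$ we get $y_j=Z$. The points $y_j$ are distinct. Indeed, if $y_j=y_l$, then applying $G$ we get $\sigma_j=\sigma_l$, and Lemma \ref{branch} for $g_j-g_l$ gives $Z_j=Z_l$. Hence
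$$\sum_{Z_j\ne Z}\max(d_j-r,0)\le\sum_{y\ne Z}\max(v(y-Z)-r,0).$$
So the left side of (\ref{step}) is at most $X-Y$, where
$$X=\sum_j\min(d_j,r),\qquad Y=\sum_y\min(v(y-Z),r),$$
and both sums include the term $r$ coming from $Z$ itself.\medskip

{\bf Step 3: mixed multiplicities.} Choose $m$ such that $\varepsilon^r$ and all the data above are defined over $\kk[[t]]$, where $t^m=\varepsilon$. In the ring $\kk[[t,z]]$ of dimension $n+1$ consider the ideals
$${\mathfrak a}=(G-p,\ \varepsilon),\qquad{\mathfrak b}=(z-Z,\ \varepsilon^r),$$
and put $E_k=e({\mathfrak a}^{[k]},{\mathfrak b}^{[n+1-k]})/m$. We claim that
\begin{equation}\label{four}
E_{n+1}=e_n,\qquad E_n\le e_{n-1},\qquad E_{n-1}\le Y,\qquad E_n\ge X .
\end{equation}
The first relation holds because $\mathfrak a$ has $n+1$ generators and colength $me_n$.

For the next two, take $G_k-p_k\in\mathfrak a$, $k<n$, and $z_n-x\in\mathfrak b$. The quotient by these elements is a free $\kk[[t]]$-module of rank $e_{n-1}$, whose points over $K$ are the $y$. A further element $\beta$ has colength $m\sum_yv(\beta(y))$ in this quotient. Apply (a), first with $\beta=\varepsilon\in\mathfrak a$ and then with a generic $\beta\in\mathfrak b$.

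For the last relation, note that $n$ generic combinations of the generators of $\mathfrak a$ generate an ideal $(G-p-\varepsilon c)$ with $c\in\kk^n$. By (a), $mE_n$ is the colength of $(G-p-\varepsilon c,\ \beta)$ for some such $c$ and some $\beta\in\mathfrak b$. The ring $\kk[[t,z]]$ is free of rank $e_n$ over $\kk[[t,q]]$, where $q=G-p$. If $\mathcal N(q)$ is the norm of $\beta$, then $E_n=v(\mathcal N(\varepsilon c))$. On the other hand,
$$\mathcal N(\varepsilon s)=\prod_j\beta(g_j(s))$$
as power series in $s$. By (\ref{coef}) all coefficients of this product have order $\ge X$. The series $\mathcal N(\varepsilon s)$ converges at $s=c$, so $E_n\ge X$.

Now (\ref{four}) and (b) give
$$X-Y\le E_n-E_{n-1}\le E_n-E_n^2/e_n\le e_{n-1}-e_{n-1}^2/e_n .$$
The last inequality holds because $E-E^2/e_n$ increases for $E\le e_n/2$, and $E_n\le e_{n-1}\le e_n/2$. This proves (\ref{step}), and with it Proposition \ref{key} and Theorem \ref{bound}. \hfill$\Box$

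\section{Proof of Theorem \ref{newton}}\label{snewton}

Consider the Zariski open set of coefficients $c_\alpha$ on which $\mu$ is minimal. There the products of Hessians and of differences $u_i-u_j$ are power series in $\varepsilon\xi$ whose coefficients are regular in $c$. So the generic values of (\ref{redC}) and (\ref{redM}) can be calculated with indeterminate $c_\alpha$.

Put $c_{{\bf e}_i}=-\varepsilon\xi_i$, so that $F=f-\varepsilon\ell=\sum_{\alpha\in B}c_\alpha z^\alpha$. The points $Z_i$ are nondegenerate critical points of $F$, hence algebraic over $\C(c_\alpha:\alpha\in B)$. Their coordinates are nonzero, since $\partial Z_i/\partial\xi$ is invertible.

Let $\Pi$ be the $\Q$-span of the $h(\alpha)$; they form its basis. The field $\C((T^\Pi))$ of Hahn series is algebraically closed and henselian. Denote its valuation by $\nu$, and embed $\C(c_\alpha:\alpha\in B)$ in it by $c_\alpha\mapsto T^{h(\alpha)}$. On this subfield $\bar\nu=v$, and all extensions of a valuation to an algebraic closure are conjugate. We may therefore calculate (\ref{redC}) and (\ref{redM}) with $\bar\nu$ in place of $v$. The $Z_i$ become the nondegenerate critical points of $F=\sum T^{h(\alpha)}z^\alpha$ whose coordinates are nonzero and have $\bar\nu>0$.

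\subsection{Critical vectors}

Fix a critical vector $w$ and write $\omega=\omega_w$. A {\em level} is a nonempty set $I_t=\{\alpha\in B:\omega(\alpha)=t\}$. Let $V_t$ and $V_{<t}$ be the subspaces of $\Q^n$ spanned by the points of weight $\le t$ and $<t$. In each level choose one point and subtract it from the others. We call the resulting vectors the {\em differences} of this level.

\begin{lemma}\label{levels}
The differences of the levels of weight $\le t$ form a basis of $V_t$. Each level has exactly one nontrivial relation $\sum_{\alpha\in I_t}m_\alpha\alpha\in V_{<t}$, up to a factor. In it all $m_\alpha\ne0$ and $\sum m_\alpha\ne0$.
\end{lemma}

{\it Proof.} A linear relation among all the differences has the form $\sum q_\alpha\alpha=0$, where the $q_\alpha\in\Q$ add up to zero on each level. Then $\sum q_\alpha h(\alpha)=\sum q_\alpha\omega(\alpha)=0$, so all $q_\alpha=0$. Thus the differences are independent, and $\sum(|I_t|-1)\le n$.

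Each $\alpha\in I_t$ lies in the span of $V_{<t}$ and $I_t\setminus\{\alpha\}$. Otherwise a function $\theta$ vanishing on this span but not at $\alpha$ would contradict the criticality of $w$. Hence $|I_t|-1\ge\dim V_t/V_{<t}$. These dimensions add up to $n$, so equality holds for every level.

This gives the first two assertions, and shows that all $m_\alpha\ne0$. If $\sum m_\alpha$ were zero, the differences of $I_t$ would be dependent modulo $V_{<t}$. \hfill$\Box$\medskip

Thus $w$ is determined by $n$ independent equations $\omega(\alpha)=\omega(\beta)$. So $w\in\Pi^n$, and there are finitely many critical vectors. The lemma also shows that $N_w(t)$ is finite and that
\begin{equation}\label{lat}
P_w(t)\cap Q_w(\infty)=Q_w(t).
\end{equation}

Choose a basis $\beta_1,\dots,\beta_n\in B$ of $\Q^n$ such that for each $t$ its elements of weight $\le t$ span $V_t$. Let $t_p=\omega(\beta_p)$, and let $\theta_1,\dots,\theta_n$ be the dual basis. Then $\sum t_p=b(w)$, and $\theta_p(\alpha)\ne0$ implies $\omega(\alpha)\ge t_p$.

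\begin{lemma}\label{matrix}
Let $X_\alpha$ be Hahn series with $\nu(X_\alpha)=\omega(\alpha)$, whose leading coefficients on each level are proportional to the $m_\alpha$. For $\rho\in\Pi\cup\{\infty\}$ and all $p,q$ with $t_p,t_q<\rho$, put
$$H_{pq}=\sum_{\omega(\alpha)<\rho}X_\alpha\theta_p(\alpha)\theta_q(\alpha).$$
Then the matrix $(T^{-t_q}H_{pq})$ is invertible over the valuation ring.
\end{lemma}

{\it Proof.} We have $\nu(H_{pq})\ge\max(t_p,t_q)$. So the matrix is defined over the valuation ring, and its reduction is block triangular. The diagonal block of weight $t$ is proportional to the matrix of the quadratic form $\sum_{I_t}m_\alpha\theta(\alpha)^2$ on $(V_t/V_{<t})^*$. This is the restriction of the nondegenerate form $\sum m_\alpha y_\alpha^2$ to the hyperplane $\sum m_\alpha y_\alpha=0$, which is the orthogonal complement of $(1,\dots,1)$. It is nondegenerate because $\sum m_\alpha\ne0$. \hfill$\Box$

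\subsection{Critical points and the caustic}

\begin{lemma}\label{points}
Taking the leading terms $\zeta_iT^{w_i}$ of coordinates identifies the critical points of $F$ with nonzero coordinates with the pairs $(w,\zeta)$ such that $w$ is critical, $\zeta\in(\C^*)^n$, and $\zeta^\alpha/m_\alpha$ is constant on each level. At such a point $\nu(\Hess F)=b(w)-2\sum w_i$.
\end{lemma}

{\it Proof.} Put $X_\alpha=T^{h(\alpha)}Z^\alpha$. The point $Z$ is critical if and only if
\begin{equation}\label{crit}
\sum_\alpha\theta(\alpha)X_\alpha=0\quad\mbox{for all linear }\theta .
\end{equation}
This forces $w$ to be critical. Substitute $z_i=\zeta_iT^{w_i}$, and divide the equation for $\theta_p$ by $T^{t_p}$. The reduced system says that $\sum_{I_t}\zeta^\alpha\alpha\in V_{<t}\otimes\C$ for every level, which is the stated condition on $\zeta$. At its solutions the logarithmic Jacobian matrix is the transpose of the matrix of Lemma \ref{matrix} with $\rho=\infty$. By Hensel's lemma each solution lifts uniquely.

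Finally, at a critical point $z_iz_j\,\partial^2F/\partial z_i\partial z_j=\sum X_\alpha\alpha_i\alpha_j$. By Lemma \ref{matrix} the determinant of this matrix has order $\sum t_p$. \hfill$\Box$\medskip

The condition on $\zeta$ prescribes the restriction of the character $\alpha\mapsto\zeta^\alpha$ of $\Z^n=P_w(\infty)$ to $Q_w(\infty)$. So it has $N_w$ solutions. This proves the formula for $\mu$ and, by (\ref{redC}), the formula for $C(f)$.

\subsection{Critical values and the Maxwell set}

Let $Z\ne Z'$ be two points as in Lemma \ref{points}, with critical values $u,u'$, monomials $X_\alpha,X'_\alpha$ and weights $\omega,\omega'$.

\begin{lemma}\label{diff}
Let $\rho$ be the least value of $\min(\omega(\alpha),\omega'(\alpha))$ over all $\alpha\in B$ for which $X_\alpha$ and $X'_\alpha$ have different leading terms. Then $\nu(u-u')=\rho$.
\end{lemma}

{\it Proof.} Such $\alpha$ exist by Lemma \ref{points}. Consider the derivation which multiplies $T^\gamma$ by the coefficient of $h(\alpha)$ in $\gamma$. It does not decrease $\nu$, and it sends $u$ to $X_\alpha$ and $u'$ to $X'_\alpha$. Hence $\nu(u-u')\le\min_\alpha\nu(X_\alpha-X_\alpha')\le\rho$.

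Since $u-u'=\sum(X_\alpha-X'_\alpha)$, it remains to show that $\nu(X_\alpha-X'_\alpha)\ge\rho$ for every $\alpha$. If $\omega(\alpha)\ge\rho$, then also $\omega'(\alpha)\ge\rho$, and we are done.

For $\omega(\alpha)<\rho$ the series $X'_\alpha/X_\alpha=(Z'/Z)^\alpha$ has leading term $1$. Its logarithm $y_\alpha$ is therefore defined, and it respects linear relations among these $\alpha$:
\begin{equation}\label{logs}
y_\alpha=\sum_{t_q\le\omega(\alpha)}\theta_q(\alpha)\,y_{\beta_q}.
\end{equation}
Write $X'_\alpha-X_\alpha=X^*_\alpha y_\alpha$, where $X^*_\alpha=X_\alpha(1+y_\alpha/2+\cdots)$ has the same leading term as $X_\alpha$. Let $H$ be the matrix of Lemma \ref{matrix} built from these $X^*_\alpha$. Subtracting the equations (\ref{crit}) for $Z$ and $Z'$, we get $\nu(\sum_qH_{pq}y_{\beta_q})\ge\rho$ whenever $t_p<\rho$. By that lemma, $t_q+\nu(y_{\beta_q})\ge\rho$ whenever $t_q<\rho$. Now (\ref{logs}) gives $\nu(X^*_\alpha y_\alpha)=\omega(\alpha)+\nu(y_\alpha)\ge\rho$. \hfill$\Box$\medskip

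Let $t>0$ be a real number different from all $\bar\omega_w(\alpha)$, $w\in\mathcal W$. By Lemma \ref{diff}, the points $(w,\zeta)$ and $(w',\zeta')$ satisfy $\bar\nu(u-u')>t$ if and only if $t<\bar\tau(w,w')$ and the characters $\zeta,\zeta'$ agree on $P_w(t)$.

For $t<\bar\tau(w,w')$ the vectors $w,w'$ have the same levels of weight $\le t$, and hence prescribe the same character of $Q_w(t)=Q_{w'}(t)$. This character has $N_w(t)$ extensions to $P_w(t)=P_{w'}(t)$. By (\ref{lat}), each extension comes from $N_w/N_w(t)$ solutions $\zeta$ and from $N_{w'}/N_w(t)$ solutions $\zeta'$. So the number of ordered pairs of distinct points over $(w,w')$ with $\bar\nu(u-u')>t$ is
$$N_wN_{w'}/N_w(t)-[w=w']N_w .$$
Integrating over $t$ and using (\ref{redM}), we obtain the last formula of Theorem \ref{newton}. \hfill$\Box$

\section{Proofs for Stokes' sets}

\subsection{Proof of Theorem \ref{stokes}}

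We return to the notation of \S\ref{sexact}. The product of $2U_i-U_k-U_l$ over all choices of $i$ and of an unordered pair $\{k,l\}$ of other indices is holomorphic, and its divisor is the mixed Stokes' set. The product of $U_i+U_j-U_k-U_l$ over ordered pairs of disjoint unordered pairs is holomorphic, and its divisor is twice the pure Stokes' set; see \cite[\S\S4, 5]{V2}. It is therefore enough to prove that
\begin{equation}\label{goal}
v(U_i+U_j-U_k-U_l)=\sigma_{ijkl}\quad\mbox{for }i\ne k,\ i\ne l .
\end{equation}
The sums in the theorem are the same for indeterminate and for generic complex $\xi$. Indeed, they are the orders of the symmetric products of $u_i+u_j-u_k-u_l+c(u_i-u_k)(u_i-u_l)/\varepsilon$ with generic $c$.

Rename $i,j,k,l$ as $1,2,3,4$, allowing the first two to coincide. Write $\lozenge x=x_1+x_2-x_3-x_4$, and put
$$q=v(Z_1-Z_3)+v(Z_1-Z_4),\qquad b=\min(v(\lozenge W),q).$$
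Suppose that $x_1,\dots,x_4\in\mm^n$ satisfy $v(x_1-x_3)+v(x_1-x_4)\ge q$, and that $\chi$ is a power series with coefficients of order $\ge c$. Then
\begin{equation}\label{second}
v(\lozenge\chi(x))\ge c+\min(v(\lozenge x),q).
\end{equation}
Indeed, modulo $\lozenge x$ we can replace $x_2$ by $x_3+x_4-x_1$. What remains is a second difference of $\chi$ with increments $x_3-x_1$ and $x_4-x_1$.

By (\ref{second}) and Lemma \ref{compare}, $v(\lozenge W^\alpha)\ge b$ for all $\alpha$. If $v(\lozenge W)\le q$, equality holds for a linear monomial. Otherwise it holds for a quadratic one, because for linear $\chi$
$$\lozenge\chi^2(W)\equiv2\chi(W_3-W_1)\chi(W_4-W_1)\pmod{\lozenge W}.$$
By Lemma \ref{values}, $v(\lozenge U)=1+b$.

The points $s^i=\nabla\psi(W_i)$ satisfy $v(s^i-s^j)\ge v(Z_i-Z_j)$, and $v(\lozenge s)\ge b$ by (\ref{second}). We have the identity
\begin{align*}
\lozenge W-(\lozenge g)(s^2)={}&\big[g_1(s^1)+g_1(s^2)-g_1(s^3)-g_1(s^4)\big]\\
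&+\big[(g_3-g_1)(s^2)-(g_3-g_1)(s^3)\big]\\
&+\big[(g_4-g_1)(s^2)-(g_4-g_1)(s^4)\big].
\end{align*}
The first bracket has order $>b$ by (\ref{second}). Since $s^2-s^3=\lozenge s+s^4-s^1$, the second has order at least $v(Z_3-Z_1)+\min(b,v(Z_4-Z_1))$, which is $>b$ or $\ge q$. The same holds for the third. Also $v((\lozenge g)(s^2))=v(\lozenge Z)$ by Lemma \ref{branch}.

Consequently $v(\lozenge Z)=b$ if $b<q$, and $v(\lozenge Z)\ge q$ if $b=q$. In both cases $b=\min(v(\lozenge Z),q)$, and the second formula of Lemma \ref{values} gives (\ref{goal}). \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

The points $Z_i$ have coordinates $\zeta_k(\varepsilon\xi_k/(a_k+1))^{1/a_k}$, where $\zeta_k^{a_k}=1$. So the first formula follows from Theorem \ref{stokes} and Lemma \ref{values}.

If all $a_k=a$, a summand equals $1+2/a$ when $\zeta+\zeta'=\eta+\eta'$, and $1+1/a$ otherwise. On the unit circle this equation means that $\{\zeta,\zeta'\}=\{\eta,\eta'\}$ or that both sides vanish. Hence it has $E$ solutions in each coordinate and $E^n$ solutions in all. The solutions with a repeated point are exactly the $2\mu^2-\mu$ solutions with $\{\zeta,\zeta'\}=\{\eta,\eta'\}$. The second formula follows. \hfill$\Box$

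\end{document}
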